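\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathcal T}
\def\Lip{\mathrm{Lip}}
\def\proof{\noindent{Proof.} }
\def\qed{\hfill$\square$\par\medskip}

\title{Cubic Salem-Boyd sequences and the dilatations of iterated Hopf plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hironaka showed that iterated Hopf plumbing on a fibered link produces Alexander
polynomials that form a Salem-Boyd sequence. This determines the homological
dilatations of the monodromies. We prove the corresponding theorem for the
geometric dilatations, with no hypothesis on the link or on the plumbing locus.
For large $n$ of each parity, the $n$th dilatation is the largest root of a fixed
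reciprocal polynomial in $t$ and $t^n$, cubic in $t^n$. It follows that these
dilatations are eventually monotone and converge to an algebraic integer. Examples
show that the degree three cannot be lowered, and that no threshold for $n$ serves
for all links.
\end{abstract}

\section{Introduction}

Let $(K,\Sigma)$ be a fibered link with monodromy $h$, and let $\tau$ be a properly
embedded arc on $\Sigma$. Put $(\Sigma_1,h_1)=(\Sigma,h)$. Plumbing a Hopf band
along $\tau$ gives $(\Sigma_2,h_2)$. We continue by plumbing Hopf bands of the same
sign, each along the cocore of the handle last attached. The resulting fiber
$\Sigma_n$ is a Murasugi sum of $\Sigma$ with the fiber of the torus link
$T(2,\pm n)$. Fixing the parity of $n$ gives {\it iterated trefoil plumbing}. The
construction makes sense for any {\it open book}, that is, any compact connected
oriented surface with non-empty boundary, together with a homeomorphism that fixes
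the boundary pointwise.

The main theorem of \cite{Hir06} says that the characteristic polynomial
$\Delta_n$ of $h_n$ on first homology satisfies
\begin{equation}\label{SB}
(t+1)\Delta_n(t)=t^nP(t)\pm P_*(t).
\end{equation}
Here $P$ is a monic integer polynomial independent of $n$, $P_*$ is its
reciprocal, and the sign alternates with $n$. The right side is called a
{\it Salem-Boyd sequence}, after \cite{Salem} and \cite{Boyd}.

For a polynomial $f$, write $\lambda(f)$ for the largest modulus of a root. The
homological dilatation $\lambda(\Delta_n)$ is in general only a lower bound for
the {\it geometric dilatation} $\lambda(h_n)$, which is the exponential of the
entropy of the Nielsen-Thurston representative of $h_n$. For a pseudo-Anosov
class this is the stretch factor, and it equals $1$ when there is no pseudo-Anosov
piece. We prove the following geometric form of (\ref{SB}).

\begin{theorem}\label{main}
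Let $(\Sigma,h)$ be any open book and $\tau$ any properly embedded arc. Fix the
sign of the plumbing and the parity of $n$. There are integer polynomials $A$ and
$B$, with $A$ monic, an integer $d\ge\deg A,\deg B$, and a sign, such that
$\lambda(h_n)=\lambda(Q_n)$ for all large $n$, where
\begin{equation}\label{cubic}
Q_n(t)=t^{3n}A(t)+t^{2n}B(t)\pm\bigl(t^nB_*(t)+A_*(t)\bigr)
\end{equation}
and $f_*(t)=t^df(1/t)$. For such $n$, if $\lambda(h_n)>1$ then $\lambda(h_n)$ is
itself a root of $Q_n$.
\end{theorem}

We call (\ref{cubic}) a {\it cubic Salem-Boyd sequence}. An ordinary Salem-Boyd
sequence takes this form after multiplication by $t^{2n}+1$.

For homological dilatations, \cite{Hir06} deduces convergence from (\ref{SB}),
and eventual monotonicity when $P$ is a Perron polynomial. Geometric dilatations
need no such hypothesis.

\begin{theorem}\label{monotone}
For $n$ of fixed parity, the sequence $\lambda(h_n)$ is eventually monotone
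(possibly constant), and converges to $\max\{1,\lambda(A)\}$.
\end{theorem}

A literal analogue of (\ref{SB}) would be linear in $t^n$ and valid for every
$n$. The next two theorems show that both properties fail, already for fibered
links in $S^3$.

\begin{theorem}\label{degree}
There is a plumbing of three Hopf bands, and an arc on it, such that for all large
odd $n$ the map $h_n$ is pseudo-Anosov and $\lambda(h_n)$ is the largest root of
$t^{3n}A+t^{2n}B-t^nB_*-A_*$, where
$$
A=t^3-7t^2+7t+7,\qquad B=7t^3-17t^2+t+1,\qquad d=5.
$$
If $G\in\Z[t,u]$ is non-zero and $\lambda(h_n)$ is a root of $G(t,t^n)$ for
infinitely many odd $n$, then $G$ has degree at least three in $u$.
\end{theorem}

Say that $G\in\Z[t,u]$ {\it computes} $\lambda(h_n)$ if $G(t,t^n)$ has no zero of
modulus greater than $\lambda(h_n)$, and vanishes at $\lambda(h_n)$ when
$\lambda(h_n)>1$.

\begin{theorem}\label{threshold}
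For every $n_0\ge1$ there is a fibered link in $S^3$, and an arc on its fiber,
such that no $G\in\Z[t,u]$, of any degree, computes $\lambda(h_n)$ for all
$n=n_0,n_0+2,n_0+4,\dots$.
\end{theorem}

Salem-Boyd formulas for geometric dilatations were previously known for particular
families. Hironaka and Kin \cite{HK} found them for braids covered by the
monodromies of the two-bridge links in \cite{Hir06}. Kin and Takasawa \cite{KT}
extended this, with monotonicity and convergence, to braids given by combined tree
maps. Another approach is to remove from $S^3$ the circle around the two twisted
strands, and to study the punctured monodromies through fibered faces and
McMullen's Teichm\"uller polynomial \cite{McM}; compare \cite{Hir11} and
\cite{LMT}. This does not by itself determine $\lambda(h_n)$, because the new
punctures may be one-pronged, and filling them in can then change the dilatation.

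We work instead with the piecewise linear action of $h_n$ on measured laminations.
Hall and Yurtta\c{s} \cite{HY} used this action to compute entropies in explicit
families of braids, and its linear pieces are studied by Ishibashi and Kano
\cite{IK}. The key point here is Lemma~\ref{middle}: although $h_n$ is a product
of about $2n$ flips, an invariant lamination determines the same linear branch in
all but a bounded number of them.

Section~\ref{model} describes $h_n$ in terms of two polygons, and
Section~\ref{lam} collects the facts we need on laminations.
Theorems~\ref{main} and~\ref{monotone} are proved in Section~\ref{proofs}. The
examples for Theorems~\ref{degree} and~\ref{threshold} are given in
Sections~\ref{ex1} and~\ref{ex2}.

\section{A polygon model for iterated plumbing.}\label{model}

Reversing the orientation of $\Sigma$ exchanges the two signs of plumbing and
preserves dilatations, so we treat positive plumbing. We may also start the
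sequence at $\Sigma_3$, since a shift of $n$ preserves the form (\ref{cubic}) up
to a power of $t$. Thus we assume that $\chi(\Sigma)<0$ and that $\tau$ is
essential. Boundary components are regarded as punctures.

Extend $\tau$ to an ideal triangulation of $\Sigma$, allowing self-folded
triangles, and cut along $\tau$. The result $\Sigma_0$, possibly disconnected, has
two boundary edges $\tau_+,\tau_-$ and some number $e$ of interior edges.

For $n\ge 2$, let $\Pi^+$ and $\Pi^-$ be ideal polygons, each with vertices
$0,1,\dots,n$ in counterclockwise order. Write $[i,j]^\pm$ for the side or
diagonal of $\Pi^\pm$ from $i$ to $j$. Form an oriented surface by gluing
$[i-1,i]^+$ to $[i-1,i]^-$ for $1\le i\le n$, and $[0,n]^\pm$ to $\tau_\pm$.
Denote the arc $[i-1,i]^\pm$ by $\tau_i$.

The two triangles with vertices $0,n-1,n$ form a square $N$ with diagonal
$\tau_n$. The two triangles with vertices $0,1,n$ form a square $N'$ with diagonal
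$\tau_1$. Draw each square with $\tau_+$ on the left and $\tau_-$ on the right.
The bottom side $X$ and the top side $Y$ are then
$$
X=[0,n-1]^+,\ Y=[0,n-1]^-\ \mbox{ in }N;\qquad
X=[1,n]^-,\ Y=[1,n]^+\ \mbox{ in }N'.
$$
We identify either square with a rectangular neighborhood of $\tau$ in $\Sigma$,
with ends $X$ and $Y$. Then $\Sigma_0\cup N$ and $\Sigma_0\cup N'$ are both copies
of one surface $\widehat\Sigma$, obtained from $\Sigma$ by collapsing each
component of $\partial\Sigma\setminus(X\cup Y)$ to an ideal vertex. The map $h$
acts on $\widehat\Sigma$, fixing $X$ and $Y$.

\begin{lemma}\label{shift}
The glued surface is $\Sigma_n$. The monodromy $h_n$ maps $\Sigma_0\cup N$ to
$\Sigma_0\cup N'$ by $h$, and
$$
h_n([i,j]^\pm)=[i+1,j+1]^\mp\qquad(0\le i<j\le n-1).
$$
\end{lemma}

\proof
For $1\le i\le n-1$, let $\gamma_i$ be the core of the annulus formed by the two
triangles with vertices $i-1,i,i+1$. Consecutive curves $\gamma_i$ meet once, and
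the others are disjoint. The curve $\gamma_{n-1}$ runs once through $N$ from $X$
to $Y$, and the remaining curves miss $N$. The surface is therefore
$\Sigma_0\cup N$ with a chain of $n-1$ annuli plumbed on along $\tau$. By
\cite{Gabai}, $h_n=\rho\circ h$, where $h$ is supported in $\Sigma_0\cup N$ and
$\rho=T_1\circ\cdots\circ T_{n-1}$ is the product of the right-handed twists on
the $\gamma_i$.

The twist $T_i$ fixes $\tau_j$ for $j\ne i,i+1$. It takes $\tau_i$ to
$\tau_{i+1}$, exchanging the sides that face $\Pi^+$ and $\Pi^-$. Hence
$\rho(\tau_i)=\tau_{i+1}$ for $i<n$, with the sides exchanged. The arc
$[i,j]^\pm$ is obtained by pushing $\tau_{i+1}\cup\dots\cup\tau_j$ into
$\Pi^\pm$, which gives the formula. Since $\rho$ is the identity on $\Sigma_0$, it
takes the remaining square $N$ to $N'$, fixing $\tau_+$ and $\tau_-$.
\qed

\section{Properties of the action on laminations.}\label{lam}

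Let $S$ be an oriented hyperbolic surface of finite area with at least one
puncture. Given a compactly supported measured lamination $\nu$ and a real weight
at each puncture, define a function $\mu$ on arcs joining punctures:
$\mu(\gamma)$ is the intersection number $i(\nu,\gamma)$ plus the weights at the
two ends of $\gamma$. Call $\mu$ {\it peripheral} if $\nu=0$. We use the following
standard facts; see \cite{FG} and \cite{PP}. Let $\T$ be the set of edges of an
ideal triangulation.

\begin{description}
\item{(i)} The values of $\mu$ on $\T$ identify the space of pairs
(lamination, weights) with $\R^\T$.
\item{(ii)} In an ideal quadrilateral with consecutive sides $a,b,c,d$ and
diagonals $\gamma,\gamma'$,
\begin{equation}\label{ptolemy}
\mu(\gamma)+\mu(\gamma')=\max\{\mu(a)+\mu(c),\ \mu(b)+\mu(d)\}.
\end{equation}
\item{(iii)} Regard edges as coordinate functions, and let
$\Omega_\T=\sum(a\wedge b+b\wedge c+c\wedge a)$, summed over the triangles with
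sides $a,b,c$ in counterclockwise order. The kernel of $\Omega_\T$ is the space of
peripheral vectors.
\end{description}

A mapping class $f$ acts on $\R^\T$ by $(H\mu)(\gamma)=\mu(f\gamma)$. An
{\it eigenvalue} of $H$ will mean a number $t>1$ such that $H\mu=t\mu$ for some
{\it eigenvector} $\mu\ne0$. As $f$ permutes the punctures, an eigenvector has
zero weights and is a measured lamination.

\begin{lemma}\label{lip}
The Lipschitz constants of the iterates of $H$ satisfy
$$
\limsup_{k\to\infty}\Lip(H^{\pm k})^{1/k}\le\lambda(f).
$$
If $\lambda(f)=1$, then $H$ has no eigenvalue. Otherwise its largest eigenvalue is
$\lambda(f)$.
\end{lemma}

\proof
Suppose an arc $\gamma$ crosses $\T$ in $m$ points, and lift it to the universal
cover. Follow the triangles it passes through, and use (\ref{ptolemy}) to compute
$\mu$ on the arc from the initial vertex of $\gamma$ to each new vertex. Each step
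increases the Lipschitz constant, for the supremum norm, by at most $2$. So
$\mu\mapsto\mu(\gamma)$ is $(2m+1)$-Lipschitz. By the Nielsen-Thurston
classification \cite{FLP}, the number of crossings of $f^{\pm k}\T$ with $\T$ is
$O((\lambda(f)+\epsilon)^k)$ for every $\epsilon>0$. This proves the first claim,
and bounds all eigenvalues by $\lambda(f)$.

If $\lambda=\lambda(f)>1$, a pseudo-Anosov piece of some period $k$ carries a
lamination $\nu$ with $H^k\nu=\lambda^k\nu$. The disjoint union of the
$\lambda^{-j}H^j\nu$, $0\le j<k$, is an eigenvector with eigenvalue $\lambda$.
\qed

To compute $H$, choose a sequence of flips from $\T$ to $f\T$ and apply
(\ref{ptolemy}) at each one. A {\it branch} is a choice, at each flip, of one of
the two sums in (\ref{ptolemy}). Replacing each maximum by the chosen sum gives a
linear map $L\in\mathrm{GL}(\Z^\T)$. The {\it margin} of a flip is the chosen sum
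minus the other sum, expressed as a linear function on $\R^\T$ by means of the
earlier choices. If all margins are non-negative at $\mu$, we say that the branch
is {\it valid} at $\mu$, and then $H\mu=L\mu$.

\begin{lemma}\label{recip}
For every branch, the characteristic polynomial of $L$ is reciprocal up to sign.
\end{lemma}

\proof
A flip replaces triangles $(a,b,\gamma)$, $(c,d,\gamma)$ by $(b,c,\gamma')$,
$(d,a,\gamma')$. The old form $\Omega$ minus the new one is
$$
(\gamma+\gamma')\wedge(a+c-b-d)+(a+c)\wedge(b+d),
$$
which vanishes if $\gamma+\gamma'$ equals either $a+c$ or $b+d$. So $L$ preserves
$\Omega_\T$. On peripheral vectors the two sums agree, and $L$ acts by permuting
the punctures. By (iii), $L$ is symplectic on the quotient.
\qed

\section{Dilatations of iterated plumbings.}\label{proofs}

In this section $n\ge9$ has the chosen parity.

\subsection{The eigenvector equations.}

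Let $\T_n$ consist of the interior edges of $\Sigma_0$, the arcs
$\tau_1,\dots,\tau_n$, and the arcs $[0,j]^\pm$ for $2\le j\le n$. It has
$3n+e-2$ edges. Let $H_n$ be the action of $h_n$ on $\R^{\T_n}$.

By Lemma~\ref{shift} we can pass from $\T_n$ to $h_n\T_n$ as follows. In each
polygon, for $j=2,\dots,n-1$ in turn, {\it flip $j$} replaces $[0,j]$ by
$[1,j+1]$ inside the quadrilateral $0,1,j,j+1$. After this it remains to connect
two triangulations of $\Sigma_0\cup N'=\widehat\Sigma$. Neither depends on $n$,
so a fixed sequence of flips does this \cite{Hatcher}.

Call flip $j$ a {\it middle flip} if $3\le j\le n-3$. The number of other flips
does not depend on $n$.

\begin{lemma}\label{middle}
If $\mu$ is an eigenvector of $H_n$ and $3\le j\le n-3$, then in both polygons
\begin{equation}\label{regular}
\mu[0,j]+\mu[1,j+1]=\mu[0,j+1]+\mu[1,j].
\end{equation}
\end{lemma}

\proof
The left side minus the right side is twice the measure of the leaves that cross
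the polygon from the side $[0,1]$ to the side $[j,j+1]$. Suppose it is positive.
Since $j+3\le n$, we can apply Lemma~\ref{shift} twice, and find leaves crossing
the same polygon from $[2,3]$ to $[j+2,j+3]$. Since $j\ge3$, the sides $[0,1]$,
$[2,3]$, $[j,j+1]$, $[j+2,j+3]$ are distinct and occur in this order. So two
leaves intersect, which is impossible.
\qed

Call a branch {\it regular} if it uses (\ref{regular}) at every middle flip. The
regular branches are indexed by a finite set independent of $n$, and at each
eigenvector some regular branch is valid.

Fix a regular branch $s$, with linear map $L_n$. Put
$$
x_i=\mu(\tau_i),\qquad g_j^\pm=\mu[0,j]^\pm,\qquad
\delta_j^\pm=g_j^\pm-g_{j-1}^\pm,
$$
where $g_1^\pm=x_1$. As coordinates we take the values on the $e$ interior edges
of $\Sigma_0$, the $x_i$, and the $\delta_j^\pm$ for $2\le j\le n$. Among the
equations $L_n\mu=t\mu$ are the $3n-11$ {\it shift equations}
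$$
x_{i+1}=tx_i\quad(1\le i\le n-1),\qquad
\delta_{j+1}^\mp=t\delta_j^\pm\quad(3\le j\le n-3).
$$
For any $t\in\C$, their solutions are parametrized by the vector $v\in\C^{e+9}$
formed by the $e$ values and by
$x_1,\delta_2^\pm,\delta_3^\pm,\delta_{n-1}^\pm,\delta_n^\pm$. If $t\ne0,\pm1$,
summing geometric series gives
\begin{equation}\label{geom}
x_i=t^{i-1}x_1,\qquad g_j^\pm=\alpha_0+\beta_0t^j\quad(2\le j\le n-2).
\end{equation}
Here $\alpha_0,\beta_0$ are linear forms in $v$ over
$\mathcal R=\Z[t^{\pm1},(t^2-1)^{-1}]$, depending only on the sign $\pm$ and the
parity of $j$.

Along the branch $s$, equation (\ref{regular}) telescopes to
\begin{equation}\label{tele}
\mu[1,j]^\pm=g_j^\pm-g_3^\pm+\mu[1,3]^\pm\qquad(3\le j\le n-2).
\end{equation}
Consider the remaining $e+9$ equations in $L_n\mu=t\mu$, and the margins of the
non-middle flips. By (\ref{tele}), these are linear expressions, independent of
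$n$, in the $e$ values and in
$$
x_1,\ x_2,\ x_3,\ x_{n-1},\ x_n,\qquad
g^\pm_j\quad(j=2,\ 3,\ n-3,\ n-2,\ n-1,\ n).
$$
By (\ref{geom}) they become fixed linear forms in $v$ over $\mathcal R[u]$,
evaluated at $u=t^n$. We call the $e+9$ forms coming from the equations the
{\it residual forms}.

The margin of the middle flip $j$ is $g_{j+1}^\pm+\mu[1,j]^\pm-x_1-x_{j+1}$. By
(\ref{geom}) and (\ref{tele}) it equals
\begin{equation}\label{margin}
\alpha+\beta t^j,
\end{equation}
where $(\alpha,\beta)$ is one of four fixed pairs of linear forms in $v$ over
$\mathcal R$, according to the polygon and the parity of $j$. For real $v$ and
$t>1$, this expression is monotone in $j$. So all middle margins are non-negative
if those with $j=3,4,n-4,n-3$ are.

For $G\in\Z[t,u]$ divisible by neither $t$ nor $u$, put
$$
G^*(t,u)=t^{\deg_tG}u^{\deg_uG}G(1/t,1/u).
$$

\begin{lemma}\label{det}
Up to a unit of $\mathcal R$, the determinant of the residual forms is a
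polynomial $\Phi\in\Z[t,u]$, divisible by neither $t$ nor $u$, with
$\deg_u\Phi=3$ and $\Phi^*=\pm\Phi$. The coefficient of $u^3$ in $\Phi$ is monic.
\end{lemma}

\proof
The block of $L_n-tI$ formed by the shift equations and the coordinates outside
$v$ has determinant $\pm1$. Thus at $u=t^n$ the determinant of the residual forms
is $\pm\chi_n(t)$, where $\chi_n$ is the characteristic polynomial of $L_n$.
Clearing denominators and removing powers of $t$ gives $\Phi\in\Z[t,u]$ with
$$
\Phi(t,t^n)=\pm t^a(t^2-1)^b\chi_n(t),
$$
where $a$ and $b$ do not depend on $n$. The polynomial $\chi_n$ is monic of degree
$3n+e-2$, has constant term $\pm1$, and is reciprocal up to sign by
Lemma~\ref{recip}. For large $n$, distinct monomials of $\Phi$ give distinct
powers of $t$ in $\Phi(t,t^n)$, ordered first by their degree in $u$. Comparing
coefficients proves the claims, after a change of sign of $\Phi$ if necessary.
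\qed

\subsection{Proofs of Theorems~\ref{main} and~\ref{monotone}.}

Lemma~\ref{det} puts each $\lambda(h_n)>1$ among the roots of one of finitely many
cubic sequences. We must still show that a single sequence suffices, and remove
any roots of larger modulus.

\medskip\noindent{\it Step 1: the combinatorics stabilize.}
For a regular branch $s$, let $\mathcal L_s$ be the finite list consisting of
\begin{description}
\item{(a)} the residual forms;
\item{(b)} the margins of the non-middle flips, and of the flips
$j=3,4,n-4,n-3$ in both polygons; and
\item{(c)} the forms $\alpha,\beta$ in the four pairs (\ref{margin}).
\end{description}
These are linear forms in $v$ over $\mathcal R[u]$, independent of $n$. For
$J\subset\mathcal L_s$, let $Z(s,J)$ be the set of $(t,u)\in(1,\infty)\times\R$
for which there is a real $v\ne0$ such that the forms (a) vanish, the forms (b)
are non-negative, and $J$ is exactly the set of forms in $\mathcal L_s$ that
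vanish. There are finitely many such sets, and they are semi-algebraic. By the
preceding subsection, $t$ is an eigenvalue of $H_n$ if and only if $(t,t^n)$ lies
in their union $Z$.

For real $r$, let $\ell(r)$ be the largest $t$ with $(t,t^r)\in Z$ if there is
one, and put $\ell(r)=1$ otherwise. Lemma~\ref{lip} gives $\ell(n)=\lambda(h_n)$.
The function $\ell$ is definable in the real exponential field, which is o-minimal
by Wilkie's theorem \cite{Wilkie}. This means that every definable subset of $\R$
is a finite union of points and intervals. It implies that every definable
function of one variable is eventually monotone \cite{vdD}. So $\lambda(h_n)$ is
eventually monotone.

If $\ell(r)=1$ for large $r$, take $Q_n=t^{3n}-1$. Otherwise, by o-minimality,
there is a single pair $(s,J)$ such that $(\lambda_n,\lambda_n^n)\in Z(s,J)$ for
all large $n$, where $\lambda_n=\lambda(h_n)>1$.

\medskip\noindent{\it Step 2: the polynomial.}
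The forms in $J$ are the rows of a matrix with $e+9$ columns. Multiply its maximal
minors by units of $\mathcal R$ to get elements of $\Z[t,u]$, one of which is
$\Phi$. Let $F$ be their greatest common divisor. All but finitely many common
zeros of these polynomials are zeros of $F$. The points $(\lambda_n,\lambda_n^n)$
are common zeros, and they are distinct because $\lambda_n>1$. Therefore
$F(\lambda_n,\lambda_n^n)=0$ for large $n$.

\medskip\noindent{\it Step 3: the other roots.}
We claim that for large $n$, every non-zero root $z$ of $F(t,t^n)$ satisfies
\begin{equation}\label{house}
\lambda_n^{-1}\le|z|\le\lambda_n.
\end{equation}
We may assume $z\ne\pm1$. Let $\mu$ be an eigenvector of $H_n$ that exhibits
$(\lambda_n,\lambda_n^n)\in Z(s,J)$. All maximal minors vanish at $(z,z^n)$, so
some non-zero complex vector is annihilated there by every form in $J$. Solving
the shift equations gives $w\in\C^{\T_n}$, $w\ne0$, with $L_nw=zw$.

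Every margin that vanishes at $\mu$ also vanishes at $w$. For the margins in (b),
this is the definition of $J$. Suppose that some other middle margin
$\alpha+\beta\lambda_n^j$ vanishes at $\mu$. The same expression is non-negative
at $j-2$ and $j+2$, so $\alpha$ and $\beta$ both vanish at $\mu$. They therefore
belong to $J$, and the margin $\alpha+\beta z^j$ vanishes at $w$.

Fix $k\ge1$. For all sufficiently small $\epsilon\in\C$, it follows that the
branch $s$ is valid at $\lambda_n^i\mu+\mathrm{Re}(\epsilon z^iw)$ for
$0\le i\le k$. Thus
$$
H_n^k\bigl(\mu+\mathrm{Re}(\epsilon w)\bigr)-H_n^k(\mu)
=\mathrm{Re}(\epsilon z^kw).
$$
Letting $\epsilon$ run over a small circle and taking maxima of norms, we get
$|z|^k\le\Lip(H_n^k)$ and $|z|^{-k}\le\Lip(H_n^{-k})$. Now let $k\to\infty$.
Lemma~\ref{lip} gives (\ref{house}).

\medskip\noindent{\it Step 4: conclusion.}
Let $G$ be the least common multiple of $F$ and $F^*$. Then $G^*=\pm G$. The
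non-zero roots of $F^*(t,t^n)$ are the inverses of those of $F(t,t^n)$. By
Steps~2 and~3, $\lambda_n$ is a root of $G(t,t^n)$ of largest modulus.

Since $F$ divides $\Phi$ and $\Phi^*=\pm\Phi$, the polynomial $G$ divides $\Phi$.
So $\deg_uG\le3$, and we may take the leading coefficient of $G$ in $u$ to be
monic. Then $(u+1)^{3-\deg_uG}G$ has the form $u^3A+u^2B\pm(uB_*+A_*)$, with
$d=\deg_tG$. At $u=t^n$ the extra factor contributes only roots of unity. This
proves Theorem~\ref{main}.

Finally, $t^{-3n}Q_n(t)=A(t)+O(|t|^{d-n})$ uniformly for $|t|\ge1$. By Rouch\'e's
theorem, as in \cite{Hir06}, the roots of $Q_n$ that stay outside a neighborhood
of the closed unit disk converge to the roots of $A$ there, and each such root of
$A$ is a limit. This completes the proof of Theorem~\ref{monotone}.
\qed

\section{An irreducible cubic sequence.}\label{ex1}

We now prove Theorem~\ref{degree}. Let $\Sigma$ be a disk with holes $1,2,3$ along
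a horizontal line, and let $\tau$ be the vertical arc between holes $1$ and $2$.
Let $D_0,D_1,D_2$ be the right-handed twists on a curve around hole $1$, a round
curve around holes $1,2$, and a curve around holes $1,3$ passing above hole $2$.
Then $h=D_2^{-1}D_1D_0$ is the monodromy of a plumbing of three Hopf bands, one
for each hole.

The surface $\Sigma_0$ is the union of a once-punctured monogon on the left and a
twice-punctured monogon on the right. Let $a,b,c$ be the arcs of $\Sigma_0$ that
run from the square counterclockwise around holes $1,2,3$ and back, with $c$
passing above hole $2$. A path in $\widehat\Sigma$ with ends on $X\cup Y$ is
recorded by its ends and a word in $a,b,c$. For example, $YaX$ and $XbcY$ are
parallel to the outer boundary.

The twist $D_0$ fixes all these paths. The twist $D_1$ fixes $YcY$. On words in
$a,b$ it inserts $ba$ after an initial $X$, $ab$ after an initial $Y$, and the
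respective inverses before a final $X$ or $Y$. The twist $D_2^{-1}$ fixes $XbX$,
and acts in the same way on words in $a,c$, inserting $(ca)^{-1}$ and $(ac)^{-1}$.

\subsection{An invariant lamination.}

Consider laminations $\mu$ on $\Sigma_n$ made of the following arcs. In $\Sigma_0$
take $a,b,c$, with weights $w_a,w_b,w_c$. In $\Pi^\pm$ take an arc of weight
$y_i^\pm$ cutting off the vertex $i$, for $1\le i\le n-1$. Let $x_i$ be the total
weight on $\tau_i$, and join the part of this weight not yet used to $\tau_\pm$.
The weights must match along $\tau_\pm$, that is,
\begin{equation}\label{match}
2w_a=k^+,\qquad 2w_b+2w_c=k^-,\qquad\mbox{where }\
k^\pm=\sum_ix_i-2\sum_iy_i^\pm.
\end{equation}

Put $l=y^-_{n-1}$, $v=y^+_{n-1}$ and $z=x_n-l-v$. If $z>0$, then in the square $N$
the arcs at the top left corner, the arcs at the bottom right corner, and the
horizontal arcs have weights $l$, $v$ and $z$. The other arcs in $N$ cut off the
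other two corners. If also $\alpha=w_a-l-z$ and $\beta=w_b-v-z$ are positive, then
$\mu$ meets $\Sigma_0\cup N$ in the following arcs.
$$
\begin{array}{|l|c|l|}
\hline
\mbox{arc}&\mbox{weight}&\mbox{image under $h$}\\
\hline
YaX&l&YaX\\
Yb^{-1}aX&z&Yab^{-1}X\\
XbY&v&Xba^{-1}c^{-1}acY\\
XaX&\alpha&Xba^{-1}c^{-1}acab^{-1}X\\
YbY&\beta&Yaba^{-1}Y\\
YcY&w_c&Yc^{-1}a^{-1}cacY\\
\hline
\end{array}
$$
Each image alternates between the two monogons. So it meets $\Sigma_0$ in copies
of $a,b,c$, and contains no vertical arc of $N'$.

Put $x=x_1$, $p=y_1^-$ and $q=y_1^+$. If $x>p+q$, then $\mu$ has no vertical arc
in $N'$. Its arcs at the bottom left corner, its arcs at the top right corner, and
its horizontal arcs there have weights $p$, $q$ and $x-p-q$. These numbers and
$w_a,w_b,w_c$ determine $\mu$ on $\Sigma_0\cup N'$.

By Lemma~\ref{shift}, the equation $h_n(\mu)=t\mu$ now amounts to
$$
x_{i+1}=x_i/t,\qquad y_{i+1}^\mp=y_i^\pm/t,
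$$
together with six equations read from the table:
\begin{equation}\label{system}
\begin{aligned}
tw_a&=l+z+2v+3\alpha+2\beta+2w_c,\\
tw_b&=z+v+2\alpha+\beta,\\
tw_c&=2v+2\alpha+3w_c,\\
tp&=l,\\
tq&=v+2w_c,\\
t(x-p-q)&=z+4v+6\alpha+2\beta+4w_c.
\end{aligned}
\end{equation}
For odd $n$, with $\epsilon=t^{2-n}$, we have $l=\epsilon q$, $v=\epsilon p$ and
$z=\epsilon(x/t-p-q)$.

When $t>1$, these equations imply (\ref{match}). Indeed, telescoping the sums and
then using (\ref{system}) gives
\begin{align*}
tk^+-k^-&=tx-2tq-z+l-v=2tw_a-2(w_b+w_c),\\
tk^--k^+&=tx-2tp-z-l+v=2t(w_b+w_c)-2w_a.
\end{align*}

Normalize $q=t$. The four middle equations of (\ref{system}) give
$$
p=\epsilon,\qquad 2w_c=t^2-\epsilon^2,\qquad
4\alpha=t^2(t-3)-(t+1)\epsilon^2,\qquad w_b=\frac{2\alpha}{t-1}.
$$
The first and last equations become
\begin{align*}
(t+1)z&=2w_b+2w_c-(t-3)\alpha-t(t-1)\epsilon,\\
(t^2+\epsilon)z&=\epsilon\bigl(6\alpha+2w_b+2t^2-t(t-1)(t+\epsilon)\bigr).
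\end{align*}
They give the same value of $z$ exactly when $F(t,t^n)=0$, where
\begin{align*}
F(t,u)={}&u^3(t^3-7t^2+7t+7)+u^2(7t^3-17t^2+t+1)\\
&-ut^2(t^3+t^2-17t+7)-t^2(7t^3+7t^2-7t+1).
\end{align*}
This is the polynomial $u^3A+u^2B-uB_*-A_*$ of Theorem~\ref{degree}.

The roots of $A$ lie in $(-1,0)$, $(2,3)$ and $(5,6)$. Call the last one
$\theta\approx5.494$. By Rouch\'e's theorem, for large $n$ the root $t_n$ of
$F(t,t^n)$ of largest modulus is real, and $t_n\to\theta$. At $t=t_n$ we have
$\epsilon\to0$ and
$$
\frac{x}{t}-p-q=\frac z\epsilon\ \longrightarrow\
\frac{(\theta-3)(\theta+1)}{2(\theta-1)}>0.
$$
So for large $n$ the numbers $p,q,z,\alpha,\beta,w_c$ are positive. The inequality
$x/t>p+q$ shows that every arc from $\tau_i$ to $\tau_\pm$ has positive weight as
well. We have found a lamination $\mu$ with $h_n(\mu)=t_n\mu$.

\subsection{Proof of Theorem~\ref{degree}.}

Suppose that $h_n$ preserves an essential multicurve $\nu$. Then
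$i(\mu,\nu)=t_n\,i(\mu,\nu)$, so $\nu$ does not cross $\mu$. The arcs of $\mu$
form a maximal system in each polygon and in the left monogon. In the right
monogon, the only further arc disjoint from them is $bc$, and the only essential
closed curve crosses $b$. If $\nu$ contained the arc $bc$, then $\mu+\nu$ would
cut off every corner at the outer puncture, and would have a peripheral leaf.
Hence $\nu$ is made of the same kinds of arcs as $\mu$.

For small $\eta>0$ the table applies to $\mu+\eta\nu$, whose image is
$t_n\mu+\eta\nu$. By linearity, the weights of $\nu$ satisfy the equations above
with $t=\epsilon=1$. The second equation of (\ref{system}) gives $\alpha=0$, and
the third gives $v=w_c=0$. Hence $p=q=0$ and $w_a=z=x$. Now (\ref{match}) reads
$2x=nx=2w_b$, so $\nu$ is empty. Thus $h_n$ is irreducible. Since it expands
$\mu$, it is pseudo-Anosov, with $\lambda(h_n)=t_n$.

Finally, $F(2,u)=u^3-9u^2+60u-284$ has no root modulo $5$. It is therefore
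irreducible over $\Q$, and so $F$ is irreducible over $\Q(t)$. A polynomial $G$
that vanishes at infinitely many of the points $(t_n,t_n^n)$ has a common factor
with $F$ involving $u$, and so has degree at least three in $u$.
\qed

\section{A family of fibered links from $4$-braids.}\label{ex2}

To prove Theorem~\ref{threshold} we use the braids
$b_m=\sigma_1^{-1}\sigma_2^{-1}\sigma_3^m$. Fix $n_0$, and write $m=n-n_0-3$. Let
$M_n$ be the exterior of the union of the closure of $b_m$ and its axis. Let
$\xi\in H^1(M_n;\Z)$ take the value $1$ on the meridians of the braid, and a large
value $\kappa$ on the meridian of the axis. Let $K_n$ be the union of the closed
braid and $\kappa$ parallel copies of the axis.

\begin{lemma}\label{fibered}
For all large $\kappa$, the links $K_n$, $n\ge1$, are fibered, and are the
iterated positive plumbings of $K_1$ along an arc. The class $\xi$ is fibered with
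dilatation $\lambda(h_n)$. When $b_m$ is pseudo-Anosov, $\xi$ lies in the fibered
cone of the punctured disk.
\end{lemma}

\proof
We use the standard description of braids by polynomials and their critical
values; see for example \cite{Bode}. Represent $b_m=b_{-n_0-3}\sigma_3^n$ by the
roots of a loop $f_\theta$ of monic quartics. The first half of the loop is a
fixed representative of $b_{-n_0-3}$, based at $(z+3)(z+2)(z^2-1)$. The second
half is $(z+3)(z+2)(z^2-w(\theta))$. Here $w$ decreases from $1$ to a small
$\eta>0$, circles the origin $n$ times counterclockwise, and returns to $1$.

Let $\varphi$ be a circle map of degree $\kappa$ with $\varphi'>0$. The map
$\psi=\arg f_\theta(z)+\varphi(\theta)$ represents $\xi$. It is a fibration
provided that
$$
\varphi'(\theta)+(\partial_\theta\arg f_\theta)(c)>0
$$
at each critical point $c$ of $f_\theta$. While $w$ moves along the real axis, the
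second term is zero. While $w$ circles, it is positive at the critical point near
$0$, which is $O(\eta)$, and its absolute value has integral $O(n\eta)$ at the
other two. Choose $\eta$ small in terms of $n$. The condition can then be met for
every $\kappa$ above a bound that depends only on the first half of the loop, with
$\varphi$ almost constant on the second half. It also makes all convex
combinations of $d\psi$ and $d\theta$ non-singular, which gives the last assertion
\cite{Thurston}.

Take the fiber on which $\arg f_\theta$ is close to $\pi/2$ over the second half.
There it consists of four sheets, one along each strand, and each turn of $w$
joins the last two sheets by one half-twisted band. The rest of the fiber is
independent of $n$, up to isotopy. Replacing one half-twisted band by $n$ parallel
ones is iterated plumbing along its cocore.

The exterior of $K_n$ is the union of $M_n$ and the product of a planar surface
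with a circle. The circle has linking number $4$ with $K_n$. The fibration
therefore extends over this product, with periodic monodromy there, to a fibration
by Seifert surfaces of $K_n$ with the same dilatation.
\qed

\noindent{Proof of Theorem~\ref{threshold}.}
The braid relations give
$\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1=\sigma_3\sigma_2\sigma_3\sigma_1\sigma_2$,
which is conjugate to
$\sigma_1\sigma_2\sigma_3\sigma_2\sigma_3=\sigma_3\sigma_1\sigma_2\sigma_3^2$, and
hence to $\sigma_1\sigma_2\sigma_3^3$. The first of these braids is a $2$-cable of
a $2$-braid, and the last is the mirror image of $b_{-3}$. So $M_{n_0}$ is a graph
manifold, and
\begin{equation}\label{one}
\lambda(h_{n_0})=1.
\end{equation}

Next let $m\ge1$ be odd. Take the tree with three spokes $s_1,s_2,s_3$ from a
central point to the first three punctures, where $s_3$ ends at the third, and an
edge $s_4$ from the third puncture to the fourth. Replacing the center by a
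triangle and each puncture by a loop gives a train track, as in \cite{HK}. It is
invariant under both $\sigma_1^{-1}\sigma_2^{-1}$, which rotates the spokes, and
$\sigma_3$. On the four real edges these act by
\begin{align*}
R&:\ s_1\mapsto s_2\mapsto s_3\mapsto s_1,\quad s_4\mapsto s_1+s_3+s_4;\\
S&:\ s_3\mapsto s_3+s_4,\quad\mbox{with the other edges fixed.}
\end{align*}
The matrix $RS^m$ is primitive, and $b_m$ is pseudo-Anosov \cite{BH}.

Lift to the infinite cyclic cover of the punctured disk given by total winding
number, fixing a point over the boundary. We get matrices $R(x)$ and $S(x)$ over
$\Z[x^{\pm1}]$. For a suitable generator $x$ of the deck group, $S(x)$ multiplies
$s_4$ by $x$, adds a monomial multiple of $s_4$ to $s_3$, and fixes $s_1,s_2$.
Thus $S(x)-I$ has rank one, and $S(x)^m=I+\frac{x^m-1}{x-1}(S(x)-I)$. It follows
that
$$
\Theta_m(x,y):=\det\bigl(yI-R(x)S(x)^m\bigr)=p(x,y)+\frac{x^m-1}{x-1}\,q(x,y),
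$$
where $p,q\in\Z[x^{\pm1},y]$ do not depend on $m$, and $p$ is monic in $y$. From
$R$ and $S$ we compute
$$
p(1,y)=(y^3-1)(y-1),\qquad q(1,y)=-y(y^2+1).
$$

By \cite[\S\S3--5]{McM}, the Teichm\"uller polynomial of the cone is the
characteristic polynomial of the lifted action on edges divided by that on
vertices, and the dilatation of each class in the cone is the largest root of the
corresponding specialization. Here the seven infinitesimal edges are permuted in
the same way as the seven vertices, so this polynomial is $\Theta_m$. By
Lemma~\ref{fibered}, $\lambda(h_n)$ is a root of $\Theta_m(t^{\varepsilon},t^\kappa)$,
where $\varepsilon=\pm1$ depends only on the choice of $x$.

The polynomials $p(1,y)$ and $q(1,y)$ are coprime, so $p$ and $q$ have finitely
many common zeros. For large $\kappa$, none of these has the form
$(t^\varepsilon,t^\kappa)$ with $|t|>1$. In $(x-1)p+(x^m-1)q$, substitute
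$$
x=t^\varepsilon,\qquad y=t^\kappa,\qquad x^m=(t^{-n_0-3}u)^\varepsilon.
$$
Up to a monomial, the result is a polynomial linear in $u$. Dividing by the
greatest common divisor of its two coefficients gives an irreducible polynomial
$F(t,u)$ with the same zeros in the region $|t|>1$, $u\ne0$. In particular, $F$
vanishes at $(\lambda(h_n),\lambda(h_n)^n)$ for all large $n\equiv n_0\pmod 2$.

Suppose that $G$ computes $\lambda(h_n)$ for $n=n_0,n_0+2,\dots$. Then $G$ and $F$
have infinitely many common zeros, so $F$ divides $G$. The zeros of
$F(t,t^{n_0})$ with $|t|>1$ are those of $\Theta_{-3}(t^\varepsilon,t^\kappa)$.
Put $t=e^{\zeta/\kappa}$ and let $\kappa\to\infty$. This function of $\zeta$
converges locally uniformly to $\Theta_{-3}(1,e^\zeta)$, and
$$
\Theta_{-3}(1,y)=y^4+2y^3+2y+1
$$
has a root in $(-3,-2)$. By Hurwitz's theorem, if $\kappa$ was chosen large
enough, then $F(t,t^{n_0})$ has a zero with $|t|>1$. So does $G(t,t^{n_0})$, which
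contradicts (\ref{one}).
\qed

Our arguments treat the two parities of $n$ separately, and concern twisting along
two strands. They leave the following open.

\begin{question}
Do the limits in Theorem~\ref{monotone} for even and odd $n$ always agree? Does
Theorem~\ref{main} extend to Murasugi sums with the fibers of $T(q,n)$, for $n$ in
a fixed class modulo $q$, with degree $3(q-1)$ in $t^n$?
\end{question}

\end{document}
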